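\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{alg}{Algorithm}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\allowdisplaybreaks

\title{Distributed GNE seeking in merely monotone games under partial-decision information with fixed step-sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study generalized Nash equilibrium (GNE) seeking in games with affine coupling constraints, when players learn about their opponents only by averaging estimates with their neighbours. Known single-layer methods with fixed step-sizes need strong monotonicity or a substitute for it, and the merely monotone case has been posed as an open problem. We solve this problem. Each player estimates both the decisions of the others and their increments, and takes one projected-gradient step at the predicted profile. The iterates converge to a variational GNE whenever the pseudo-gradient is monotone and Lipschitz and the KKT system is solvable. The decision sets may be unbounded, and the graph may be directed and time-varying. The last-iterate KKT residual is $o(1/\sqrt{k})$, and an anchored variant attains the optimal order $O(1/k)$. Convergence is linear for all monotone quadratic games with polyhedral constraints. For strongly monotone games without coupling constraints, the iteration complexity is linear in the condition number.
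\end{abstract}

\section{Introduction}

Players that share limited resources face a {\it generalized Nash equilibrium} (GNE) problem, in which both costs and feasible sets are coupled \cite{FK}. In a network without a coordinator, a player may be unable to observe most of the decisions that enter its cost. It must then work with estimates obtained from its neighbours. This is the {\em partial-decision information} setting \cite{Koshal,YeHu}.

Pavel \cite[Thm.~2]{Pavel} proved that in this setting a variational GNE can be found by a single-layer algorithm with fixed step-sizes. The theorem assumes a strongly monotone, Lipschitz pseudo-gradient, compact decision sets and a fixed undirected graph. Strong monotonicity is what absorbs the estimation errors, and the admissible step-sizes vanish with its modulus. It excludes bilinear zero-sum games and every game with more than one variational equilibrium. Under full-decision information, by contrast, monotonicity and Lipschitz continuity are enough \cite{Malitsky}. Bianchi and Grammatico \cite[\S VI]{BG} list two questions for the partial-decision setting: convergence with fixed step-sizes in merely monotone games, and linear rates without strong monotonicity. We answer both.

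\emph{Literature review:}
Most developments after \cite{Pavel} retain strong monotonicity. These include proximal-point methods \cite{BBG}, time-varying graphs \cite{BGtv}, linear rates with coupling constraints \cite{MengLi,BBeG}, and nonlinear constraints \cite{LPAL}. Outside this class, one approach uses vanishing step-sizes and Tikhonov regularization \cite{Lei}. Another imposes a substitute hypothesis, such as an inverse Lipschitz property \cite{GP} or restricted monotonicity of an augmented operator \cite{BG}. Distributed methods for sums of monotone operators, such as \cite{NNT}, need each agent's operator to be monotone. The extended pseudo-gradient has this property only if the game is decoupled \cite[Prop.~2]{BG}.

The best rates we know for merely monotone or ill-conditioned games are those of Tatarenko and Nedi\'c \cite{TN}, for games without coupling constraints. For monotone games on bounded sets they obtain a gap of order $k^{-1/2+\epsilon}$, with iteration-dependent parameters. Under restricted strong monotonicity with condition number $\kappa$, they obtain a complexity of order $\kappa^2\log(1/\epsilon)$. One can also recover full information by relaying exact decisions through the whole network between gradient steps. That gives a double-layer scheme, whereas here each gradient step is accompanied by one round of averaging.

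\emph{Contributions:}
We give a single-layer algorithm with constant parameters whose iterates converge in every monotone Lipschitz game with a KKT point (Theorem~\ref{thm_main}). This removes strong monotonicity, compactness, and the restriction to fixed undirected graphs from the guarantee of \cite{Pavel}. The same algorithm converges linearly under an error bound, and has complexity of order $\kappa\log(1/\epsilon)$ in strongly monotone games without coupling constraints (Theorem~\ref{thm_linear}). Anchoring gives a last-iterate residual of order $1/k$ (Theorem~\ref{thm_anchor}).

Several ingredients are known. The dual variables are distributed as in \cite{YiPavel,Pavel}. The estimator is a leader-following protocol \cite{YeHu} with velocity estimation, cf.\ \cite{Hong}. With exact information our iteration is Malitsky's reflected gradient method \cite{Malitsky}, for which Cai and Zheng \cite{CaiZheng} obtained last-iterate rates and an anchored version. Anchoring goes back to Halpern \cite{Halpern}. Two steps are, to our knowledge, new. First, the network error is bounded by the {\em second} differences of the iterates, and these are dissipated under monotonicity alone. Second, a geometric argument shows that in finite dimension the second differences are absolutely summable.

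Section~\ref{sec_prelim} collects background, and Section~\ref{sec_game} states the problem. The algorithm is given in Section~\ref{sec_alg} and analyzed in Section~\ref{sec_conv}. Section~\ref{sec_cournot} treats an example and Section~\ref{sec_concl} concludes. The lemmas are proved in the appendix.

\section{Preliminary background}\label{sec_prelim}

\noindent{\it Notations.} We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, $\col(\cdot)$ for a stacked vector, and $\bm 1$ for the vector of ones. For a closed convex set $S$, $P_S$ is the projection and $N_S$ the normal cone. Thus $p=P_S(y)$ if and only if $y-p\in N_S(p)$.

\subsection{Monotone operators}
A set-valued operator $\fT$ is monotone if $\ip{r-r'}{p-p'}\ge0$ whenever $r\in\fT(p)$ and $r'\in\fT(p')$. It is $\mu$-strongly monotone if this product is at least $\mu\|p-p'\|^2$. If $G$ is continuous and monotone on a closed convex set $S$, then $G+N_S$ has closed graph and a closed convex zero set \cite[Thm.~2.3.5]{FP}.

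An operator is {\em polyhedral} if its graph is a finite union of polyhedra. We use Robinson's theorem \cite{Robinson} in the following form. If $\fT$ is polyhedral with zero set $\cZ\ne\emptyset$, there are $\gamma,\delta>0$ such that
\begin{equation}\label{eq_robinson}
\dist(p,\cZ)\le\gamma\|r\|\qquad\text{whenever } r\in\fT(p),\ \|r\|\le\delta .
\end{equation}

\subsection{Graph theory}
Let $\mathcal N=\{1,\dots,N\}$, $N\ge2$. Communication at time $k$ is described by a nonnegative row-stochastic matrix $W_k=[w_{il,k}]$, where $w_{il,k}>0$ only if $l=i$ or agent $i$ hears agent $l$. Let $W_k^{(j)}$ be $W_k$ with row and column $j$ deleted. We call $(W_k)$ {\em $D$-connected}, for an integer $D\ge1$, if for all $j$ and $k$ the row sums of $W^{(j)}_{k+D-1}\cdots W^{(j)}_k$ are at most $1/2$. This covers the usual models.

(a) Let $W_k=W$ be irreducible, as on a fixed connected graph. The $i$-th row sum of $(W^{(j)})^D$ is the probability that the random walk from $i$ avoids $j$ for $D$ steps. By Markov's inequality, any $D$ that is at least twice the largest expected hitting time will do.

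(b) Suppose that all diagonal entries are positive, all positive entries are at least $\underline w$, and the union of any $B$ consecutive graphs is strongly connected. As successive matrices are multiplied, the support of a column grows at least once every $B$ steps until it is full. So a product of $(N-1)B$ consecutive matrices has all entries at least $\underline w^{(N-1)B}$, and $D=(N-1)B\lceil\underline w^{-(N-1)B}\rceil$ will do.

We also fix the Laplacian $L=[L_{ij}]$ of a connected undirected graph on $\mathcal N$. Its null space is spanned by $\bm1$, and its range is $\bm1^\perp$. If the communication graph is fixed and undirected, we take its own Laplacian. Otherwise we take, for instance, that of the path $1,2,\dots,N$, whose edges need not be communication links.

\section{Game formulation}\label{sec_game}

Player $i\in\mathcal N$ chooses $x_i\in\Omega_i\subset\R^{n_i}$ and has private data $J_i$, $A_i\in\R^{m\times n_i}$, $b_i\in\R^m$. Put $x=\col(x_i)\in\R^n$, $\Omega=\prod_i\Omega_i$, $A=[A_1,\dots,A_N]$ and $b=\sum_ib_i$. The game is
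\begin{equation}\label{eq_game}
\forall i\in\mathcal N:\qquad \min_{x_i\in\Omega_i}J_i(x_i,x_{-i})\quad\text{s.t.}\quad Ax\le b .
\end{equation}
We allow $m=0$, meaning that there are no coupling constraints. The pseudo-gradient is $F(x)=\col(\nabla_{x_i}J_i(x))$. We seek a solution $(x^*,\lambda^*)$ of the KKT system
\begin{equation}\label{eq_kkt}
0\in F(x^*)+A^T\lambda^*+N_\Omega(x^*),\qquad 0\in b-Ax^*+N_{\R^m_+}(\lambda^*).
\end{equation}
Under the convexity assumed next, such an $x^*$ is a {\em variational GNE}, that is, a GNE at which all players have the same multiplier \cite{FK}.

\begin{assumption}\label{as_convex}
Each $\Omega_i$ is nonempty, closed and convex. Each $J_i$ is convex and differentiable in $x_i$. System \eqref{eq_kkt} has a solution.
\end{assumption}

\begin{assumption}\label{as_mono}
$F$ is monotone on $\Omega$, and each $\nabla_{x_i}J_i$ is $\theta_i$-Lipschitz on $\R^n$.
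\end{assumption}

Both follow from the hypotheses of \cite[Thm.~2]{Pavel}. The algorithm of that paper, however, can fail under these weaker assumptions.

\begin{example}\label{ex_fail}
Let $N=2$, $m=0$, $\Omega=\R^2$ and $J_1=-J_2=x_1x_2$. Run \cite[Alg.~1]{Pavel} with unit edge weight, common step-size $\tau$ and consensus gain $c$. Let $\hat x_j$ be the opponent's estimate of $x_j$, and put $X=x_1+\mathrm ix_2$, $Y=\hat x_1+\mathrm i\hat x_2$. The iteration is
\[
X^+=X+\tau\big(\mathrm iY+c(Y-X)\big),\qquad Y^+=Y+\tau c(X-Y).
\]
It has the eigenvalue $1+\tau(\sqrt{c^2+\mathrm ic}-c)$, whose real part exceeds $1$. Hence it is unstable for all $\tau,c>0$.
\end{example}

\section{Distributed Algorithm under Partial-Decision Information}\label{sec_alg}

\begin{assumption}\label{as_graph}
The sequence $(W_k)$ is $D$-connected.
\end{assumption}

Agent $i$ owns $\varpi_i=\col(x_i,z_i,\lambda_i)\in\Theta_i:=\Omega_i\times\R^m\times\R^m_+$, where $\lambda_i$ is its multiplier and $z_i$ is auxiliary. Let $\varpi=\col(\varpi_i)\in\R^\nu$, with $\nu=n+2Nm$, and let $\Theta=\prod_i\Theta_i$. Define
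\begin{equation}\label{eq_G}
G_i(\varpi)=\col\Big(\nabla_{x_i}J_i(x)+A_i^T\lambda_i,\ \ -\sum_jL_{ij}\lambda_j,\ \ b_i-A_ix_i+\sum_jL_{ij}z_j\Big).
\end{equation}
Agent $i$ can evaluate $G_i$ at any given point using its own data. Let $\ell_i$ be a Lipschitz constant of $G_i$. One may take $\ell_i=\theta_i+\|A_i\|+2L_{ii}$, or $\ell_i=\theta_i$ if $m=0$. Put $\ell=(\sum_i\ell_i^2)^{1/2}$, which we take to be positive.

Agent $i$ also stores two vectors in $\R^\nu$. The vector $\by^i_k=\col(\by^i_{j,k})_{j\in\mathcal N}$ is its prediction of $\varpi_{k+1}$. The vector $\bu^i_k=\col(\bu^i_{j,k})_{j\in\mathcal N}$ is its estimate of $\varpi_k-\varpi_{k-1}$.

\medskip
\begin{alg}\label{alg1}
\ \\ \noindent\rule{\textwidth}{0.4mm}\\
Initialize: $\varpi_{i,0}\in\Theta_i$, $\by^i_{i,0}=\varpi_{i,0}$, $\bu^i_{i,0}=0$, and $\by^i_{j,0},\bu^i_{j,0}$ arbitrary for $j\ne i$.\\
Iteration:
\begin{align}
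\varpi_{i,k+1}&=P_{\Theta_i}\big(\varpi_{i,k}-\tau_iG_i(\by^i_k)\big),\label{eq_step}\\
\bu^i_{i,k+1}&=\varpi_{i,k+1}-\varpi_{i,k},&\by^i_{i,k+1}&=\varpi_{i,k+1}+\bu^i_{i,k+1},\nonumber\\
\bu^i_{j,k+1}&=\sum_lw_{il,k}\,\bu^l_{j,k},&\by^i_{j,k+1}&=\sum_lw_{il,k}\,(\by^l_{j,k}+\bu^l_{j,k})\quad(j\ne i).\nonumber
\end{align}
\noindent\rule{\textwidth}{0.4mm}
\end{alg}
\medskip

Each agent independently picks a fixed step-size with
\begin{equation}\label{eq_tau}
0<\tau_i\le\frac1{100\,\ell D^2}.
\end{equation}
We write $\tau_{\min}$ and $\tau_{\max}$ for the smallest and largest of these, and $\bm\tau$ for the block-diagonal matrix with blocks $\tau_iI$.

\begin{remark}\label{rem_reduced}
On a fixed undirected graph, as in \cite{Pavel}, $G_i$ involves $z_j,\lambda_j$ only for $j=i$ and for neighbours $j$. Agent $i$ can read their predictions directly from $\by^j_{j,k}$, so only $x$ has to be estimated. A message then consists of $2n+2m$ numbers, against $n+2m$ in \cite{Pavel}. Formally, the $(z,\lambda)$-part of every $\by^i_{j,k}$ is set equal to that of $\by^j_{j,k}$. All our results cover this reduced form.
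\end{remark}

The accelerated variant pulls each agent towards its own starting point.

\begin{alg}\label{alg2}
Let $\alpha_k=4/(k+30D)$. Run Algorithm~\ref{alg1} with \eqref{eq_step} replaced by
\[
\varpi_{i,k+1}=P_{\Theta_i}\Big(\frac{\varpi_{i,k}+\alpha_{k+1}\varpi_{i,0}-\tau_iG_i(\by^i_k)}{1+\alpha_{k+1}}\Big).
\]
\end{alg}

We regard Algorithm~\ref{alg1} as the case $\alpha_k\equiv0$. Let $G=\col(G_i)$ and $\fT=G+N_\Theta$, and let $\cZ$ be the zero set of $\fT$.

\begin{lemma}\label{lem_zero}
Under Assumptions~\ref{as_convex} and \ref{as_mono}, $\fT$ is monotone with closed graph, and $\cZ$ is nonempty, closed and convex. At any point of $\cZ$ all $\lambda_i$ equal some $\lambda^*$, and $(x,\lambda^*)$ solves \eqref{eq_kkt}.
\end{lemma}

We measure progress by the KKT residual, and the initial error by $\Delta$:
\[
\res(\varpi)=\dist(0,\fT(\varpi)),\qquad
\eta^2=\sum_i\big(\|\by^i_0-\varpi_0\|^2+\|\bu^i_0\|^2\big),\qquad \Delta^2=\dist(\varpi_0,\cZ)^2+\eta^2 .
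\]
If $m=0$ and $\Omega$ is bounded, the gap function of \cite{TN} satisfies $\max_{x'\in\Omega}\ip{F(x')}{x-x'}\le\operatorname{diam}(\Omega)\res(x)$.

For the analysis we rescale the iterates and take differences:
\[
\omega_k=\bm\tau^{-1/2}\varpi_k,\qquad Z=\bm\tau^{-1/2}\cZ,\qquad v_0=0,\qquad v_k=\omega_k-\omega_{k-1},\qquad a_k=v_k-v_{k-1}\quad(k\ge1).
\]
With $H=2D\ge2$, define a running average of the squared second differences by
\begin{equation}\label{eq_phi}
\phi_0=\eta^2/\tau_{\max},\qquad \phi_k=(1-1/H)\phi_{k-1}+\|a_k\|^2/H .
\end{equation}
The next lemma shows that Algorithm~\ref{alg1} is an inexact proximal-point iteration whose error is controlled by $\phi_k$.

\begin{lemma}\label{lem_form}
Let Assumptions~\ref{as_convex}--\ref{as_graph} and \eqref{eq_tau} hold. For either algorithm and each $k\ge1$ there are $r_k\in\fT(\varpi_k)$ and $e_k\in\R^\nu$ such that, with $g_k=\bm\tau^{1/2}r_k$,
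\begin{gather}
f_k:=g_k+\alpha_k(\omega_k-\omega_0)=e_k-v_k,\label{eq_form}\\
\|e_k\|^2\le\phi_k/64,\qquad \|\by^i_{k-1}-\varpi_k\|^2\le8H^4\tau_{\max}\phi_k\quad(i\in\mathcal N).\label{eq_err}
\end{gather}
\end{lemma}

In these variables $\res(\varpi_k)\le\|g_k\|/\sqrt{\tau_{\min}}$, and monotonicity of $\fT$ gives
\begin{equation}\label{eq_mono}
\ip{g_k-g_l}{\omega_k-\omega_l}\ge0,\qquad\ip{g_k}{\omega_k-\omega^*}\ge0\qquad(k,l\ge1,\ \omega^*\in Z).
\end{equation}
For $\omega^*\in Z$, equation \eqref{eq_form} can be rewritten as
\begin{equation}\label{eq_shift}
(1+\alpha_k)(\omega_k-\omega^*)+g_k=\omega_{k-1}-\omega^*+\alpha_k(\omega_0-\omega^*)+e_k .
\end{equation}
Taking the inner product with $\omega_k-\omega^*$ yields
\begin{equation}\label{eq_fejer}
(1+\alpha_k)\|\omega_k-\omega^*\|\le\|\omega_{k-1}-\omega^*\|+\alpha_k\|\omega_0-\omega^*\|+\|e_k\| .
\end{equation}

\section{Convergence analysis}\label{sec_conv}

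Assumptions~\ref{as_convex}--\ref{as_graph} and \eqref{eq_tau} are in force throughout this section. Without strong monotonicity, nothing in \eqref{eq_fejer} offsets the error $e_k$. We therefore compare consecutive iterates with each other. Define
\[
V_k=\|f_k\|^2+\tfrac H4\phi_k\quad(k\ge1),\qquad q_k=\big(\phi_k+\|a_{k+1}\|^2\big)^{1/2}\quad(k\ge0).
\]
By \eqref{eq_phi}, both $\phi_k$ and $\phi_{k+1}$ are at most $q_k^2$. Hence $\|e_k\|\le q_k/8$ for $k\ge1$, and $\|e_{k+1}\|\le q_k/8$ for $k\ge0$. Also $\|v_k\|\le\|f_k\|+\|e_k\|\le2\sqrt{V_k}$.

\begin{lemma}\label{lem_diss}
For either algorithm,
\begin{align}
V_{k+1}+\tfrac15q_k^2+2\ip{f_{k+1}-f_k}{v_{k+1}}&\le V_k&&(k\ge1),\label{eq_diss}\\
V_{k+1}&\le2\|v_{k+1}\|^2+\tfrac H2q_k^2&&(k\ge0).\label{eq_Vv}
\end{align}
Moreover, $V_1\le27H\Delta^2/\tau_{\min}$.
\end{lemma}

\subsection{Convergence with constant parameters}

For Algorithm~\ref{alg1} we have $f_k=g_k$, so \eqref{eq_mono} and \eqref{eq_diss} give
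\begin{equation}\label{eq_dec}
V_{k+1}+\tfrac15q_k^2\le V_k .
\end{equation}
We divide time into {\em epochs} according to the size of $V_k$. For $j\ge0$ let
\[
\sigma_j=2^{-j}\sqrt{V_1},\qquad E_j=\{k\ge1:\ \sigma_j/2<\sqrt{V_k}\le\sigma_j\},\qquad T_j=|E_j|,\qquad B_j=\sigma_j\sqrt{T_j}.
\]
The epochs are consecutive intervals, possibly empty, and they cover all $k$ with $V_k>0$. If $V_k=0$, then $q_k=0$ and $e_k=0$.

\begin{lemma}\label{lem_epoch}
For Algorithm~\ref{alg1}, every epoch is finite. If $E_j$ is nonempty with first element $s$, then
\[
\sum_{k\in E_j}q_k\le\sqrt5B_j,\qquad\sum_{k\in E_j}\|e_k\|\le\frac{B_j}3,\qquad B_j\le6\big(\dist(\omega_{s-1},Z)+\sqrt{2H}\,\sigma_j\big).
\]
\end{lemma}

Lemma~\ref{lem_epoch} shows that $V_k\to0$. It does not show that the iterates converge, or even that they are bounded, because each epoch may contribute an error comparable to the distance to $Z$. The next lemma rules this out.

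\begin{lemma}\label{lem_key}
For Algorithm~\ref{alg1}, $\sum_jB_j<\infty$.
\end{lemma}

The idea of the proof is as follows. During epoch $j$ the trajectory runs along many nearly straight chords of length comparable to $B_j$. Much later iterates are almost zeros of the operator, and monotonicity forces their differences to be almost orthogonal to most of these chords. Well-separated epochs with large $B_j$ thus produce almost orthogonal directions, and $\R^\nu$ has room for only $\nu$ of them. The role of the dimension is reminiscent of the rectifiability of self-contracted curves \cite{DDDL}, although we do not use that theory.

\begin{theorem}\label{thm_main}
Let Assumptions~\ref{as_convex}--\ref{as_graph} and \eqref{eq_tau} hold. Then Algorithm~\ref{alg1} has the following properties, for any initial conditions.\\
(i) The iterates $\varpi_k$ and all predictions $\by^i_k$ converge to one point of $\cZ$. In particular, $x_k\to x^*$ and $\lambda_{i,k}\to\lambda^*$ for all $i$, where $(x^*,\lambda^*)$ solves \eqref{eq_kkt} and $x^*$ is a variational GNE of \eqref{eq_game}.\\
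(ii) $\res(\varpi_k)=o(1/\sqrt k)$. Moreover, with $\Lambda=\sup_k\dist(\varpi_k,\cZ)<\infty$,
\[
\res(\varpi_k)\le\frac{7(\Lambda+15D\Delta)}{\tau_{\min}\sqrt k}\qquad(k\ge1).
\]
\end{theorem}

{\bf Proof:}
(i) Lemmas~\ref{lem_epoch} and \ref{lem_key} give $V_k\to0$ and $\sum_k\|e_k\|<\infty$. By \eqref{eq_fejer} with $\alpha_k=0$, the sequence $\|\omega_k-\omega^*\|-\sum_{l\le k}\|e_l\|$ is nonincreasing and bounded below for each $\omega^*\in Z$. So $\|\omega_k-\omega^*\|$ converges, and $(\omega_k)$ has a cluster point. Since $g_k\to0$ and $\fT$ has closed graph, this point lies in $Z$. Taking it as $\omega^*$ shows that the whole sequence converges. The predictions have the same limit by \eqref{eq_err}, since $\phi_k\to0$. Lemma~\ref{lem_zero} identifies the limit.

(ii) We have $\sum_kV_k\le\sum_jB_j^2<\infty$, and $V_k$ is nonincreasing. Hence $kV_k\to0$, which is the first claim. For the second, put $\Lambda'=(\Lambda+15D\Delta)/\sqrt{\tau_{\min}}$. Lemmas~\ref{lem_diss} and \ref{lem_epoch} give $B_j\le6\Lambda'$ for all $j$. If $k\in E_j$, then
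\[
k\le\sum_{l\le j}T_l\le36\Lambda'^2\sum_{l\le j}\sigma_l^{-2}\le48\Lambda'^2/\sigma_j^2\le48\Lambda'^2/V_k .
\]
The bound follows from $\res(\varpi_k)^2\le V_k/\tau_{\min}$.\hfill$\Box$

\subsection{Linear rates}

The same step-sizes give linear convergence when the game has more structure. The agents need not know that it does.

\begin{theorem}\label{thm_linear}
Consider Algorithm~\ref{alg1} under the hypotheses of Theorem~\ref{thm_main}.\\
(i) If $m=0$ and $F$ is $\mu$-strongly monotone on $\Omega$, with $0<\mu\le\ell$, then
\[
\|x_k-x^*\|^2\le\frac{54D\Delta^2}{(\mu\tau_{\min})^2}\,(1+\mu\tau_{\min})^{-(k-1)}\qquad(k\ge1).
\]
(ii) Suppose that for some $\gamma>0$, $\dist(\varpi,\cZ)\le\gamma\res(\varpi)$ for all $\varpi\in\Theta$ near $\lim_k\varpi_k$. Then $\varpi_k$ converges R-linearly.\\
(iii) If each $\Omega_i$ is a polyhedron and $F$ is either affine or strongly monotone on $\Omega$, then $\varpi_k$ converges R-linearly. No rank condition on $A$ is needed.
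\end{theorem}

{\bf Proof:}
(i) Now $\ip{g_{k+1}-g_k}{v_{k+1}}\ge\mu\|x_{k+1}-x_k\|^2\ge\mu\tau_{\min}\|v_{k+1}\|^2$. By \eqref{eq_tau}, $\mu\tau_{\min}H/2\le1/5$. So \eqref{eq_Vv} gives $\mu\tau_{\min}V_{k+1}\le2\mu\tau_{\min}\|v_{k+1}\|^2+q_k^2/5$, and \eqref{eq_diss} yields $(1+\mu\tau_{\min})V_{k+1}\le V_k$. Finally, use $\mu^2\|x_k-x^*\|^2\le\|r_k\|^2\le V_k/\tau_{\min}$ and the bound on $V_1$.

(ii) For some $\gamma'$ and all large $k$ we have
\begin{equation}\label{eq_eb}
\dist(\omega_k,Z)\le\gamma'\|g_k\| .
\end{equation}
If the first element $s$ of $E_j$ is large, then $\dist(\omega_{s-1},Z)\le\dist(\omega_s,Z)+\|v_s\|\le(\gamma'+2)\sigma_j$. Lemma~\ref{lem_epoch} then gives $T_j\le36(\gamma'+2+\sqrt{2H})^2$. Hence all $T_j$ are bounded by some $\bar T\ge1$. Since $k\in E_j$ implies $k\le(j+1)\bar T$, we get $\sqrt{V_k}\le2^{1-k/\bar T}\sqrt{V_1}$. As $\|v_k\|\le2\sqrt{V_k}$, the convergence is R-linear.

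(iii) It suffices to prove \eqref{eq_eb} for large $k$. If $F$ is affine, then $\fT$ is polyhedral, and \eqref{eq_robinson} applies because $r_k\to0$.

Let $F$ be $\mu$-strongly monotone. All points of $\cZ$ then have the same component $x^*$, and $\mu\|x_k-x^*\|^2\le\|r_k\|d_k$, where $d_k=\dist(\varpi_k,\cZ)$. Let $\tilde\fT$ be obtained from $\fT$ by replacing $F(x)$ with $F(x^*)+x-x^*$. It is polyhedral and agrees with $\fT$ where $x=x^*$. By strong monotonicity of the new map, all its zeros have $x=x^*$, so its zero set is $\cZ$. The set $\tilde\fT(\varpi_k)$ contains a vector of norm at most $\|r_k\|+(1+\ell)\|x_k-x^*\|$, which tends to $0$. So for large $k$, \eqref{eq_robinson} gives
\[
d_k\le\gamma\|r_k\|+\gamma(1+\ell)\sqrt{\|r_k\|d_k/\mu},\qquad\text{hence}\qquad d_k\le\big(2\gamma+\gamma^2(1+\ell)^2/\mu\big)\|r_k\| .
\]
This proves \eqref{eq_eb}.\hfill$\Box$

\begin{remark}
Let $\kappa=\max_i\theta_i/\mu$, and take equality in \eqref{eq_tau}. By part (i), each halving of the error bound costs $O(\sqrt ND^2\kappa)$ iterations. Linear dependence on $\kappa$ is unavoidable for first-order methods, even with two players and full information \cite{ZHZ}. The $\kappa^2$ bound of \cite{TN} holds under the weaker hypothesis of restricted strong monotonicity, so our improvement concerns strongly monotone games.
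\end{remark}

\subsection{The optimal rate in monotone games}

\begin{theorem}\label{thm_anchor}
Let Assumptions~\ref{as_convex}--\ref{as_graph} and \eqref{eq_tau} hold. Then Algorithm~\ref{alg2} satisfies
\[
\res(\varpi_k)\le\frac{CD^2\Delta}{\tau_{\min}\,k}\qquad(k\ge1),
\]
where $C$ is an absolute constant. The iterates and all predictions converge to the point of $\cZ$ nearest to $\varpi_0$ in the norm $\|\bm\tau^{-1/2}\cdot\|$.
\end{theorem}

{\bf Proof:}
Put $t_k=k+15H$, so that $\alpha_k=4/t_k$. Let $\omega^*=P_Z(\omega_0)$, $R=\|\omega_0-\omega^*\|$ and $\Gamma_k=\max_{l\le k}\|\omega_l-\omega_0\|$. We have
\[
f_{k+1}-f_k=g_{k+1}-g_k+\alpha_kv_{k+1}-(\alpha_k-\alpha_{k+1})(\omega_{k+1}-\omega_0).
\]
Writing $t=t_k$ and using \eqref{eq_mono} and Young's inequality,
\[
2\ip{f_{k+1}-f_k}{v_{k+1}}\ge\frac8t\|v_{k+1}\|^2-\frac{8\Gamma_{k+1}\|v_{k+1}\|}{t(t+1)}\ge\frac6t\|v_{k+1}\|^2-\frac{8\Gamma_{k+1}^2}{t(t+1)^2}.
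\]
By \eqref{eq_Vv} and $t\ge15H$, the first term on the right is at least $3V_{k+1}/t-q_k^2/10$. So \eqref{eq_diss} gives
\[
\Big(1+\frac3t\Big)V_{k+1}+\frac{q_k^2}{10}\le V_k+\frac{8\Gamma_{k+1}^2}{t(t+1)^2}.
\]
Multiply by $\pi_k=t_k(t_k+1)(t_k+2)$, note that $\pi_k(1+3/t_k)=\pi_{k+1}$, and sum. With $S=\sqrt{\pi_1V_1}$,
\begin{equation}\label{eq_a1}
\pi_kV_k+\frac1{10}\sum_{l=1}^{k-1}\pi_lq_l^2\le S^2+9k\Gamma_k^2 .
\end{equation}
Since $\|e_1\|^2\le V_1/32$, $\|e_{l+1}\|^2\le q_l^2/64$ and $t_{l+1}^3\le2\pi_l$, it follows that
\begin{equation}\label{eq_a2}
\sum_{l=1}^kt_l^3\|e_l\|^2\le S^2+3k\Gamma_k^2 .
\end{equation}

Next we bound $\Gamma_k$. Let $\delta_k=\max\{\|\omega_k-\omega^*\|-R,0\}$, so that $\delta_0=0$. By \eqref{eq_fejer}, $(1+\alpha_k)\delta_k\le\delta_{k-1}+\|e_k\|$. As $t_k^2(1+\alpha_k)\ge t_{k+1}^2$, summation and the Cauchy--Schwarz inequality give
\[
t_{k+1}^2\delta_k\le\sum_{l=1}^kt_l^2\|e_l\|\le t_{k+1}\big(S^2+3k\Gamma_k^2\big)^{1/2}.
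\]
Since $t_{k+1}^2\ge120k$, we get $\delta_k\le S+\Gamma_k/2$. But $\|\omega_k-\omega_0\|\le2R+\delta_k$, so $\Gamma_k\le\Gamma:=4R+2S$ for all $k$. Now \eqref{eq_a1} yields
\[
\|g_k\|\le\sqrt{V_k}+\alpha_k\Gamma\le(S+7\Gamma)/t_k\le(28R+15S)/k .
\]
The rate follows from $R\le\Delta/\sqrt{\tau_{\min}}$, $\pi_1\le(16H)^3$ and the bound on $V_1$.

It remains to identify the limit. Applying \eqref{eq_a2} on dyadic blocks gives $\sum_{2^p\le l<2^{p+1}}\|e_l\|=O(2^{-p/2})$, so the errors are summable. The sequence $(\omega_k)$ is bounded and its cluster points lie in $Z$. Hence, for any $\epsilon>0$, $\ip{\omega_0-\omega^*}{\omega_k-\omega^*}\le\epsilon$ for all large $k$. For such $k$, the inner product of \eqref{eq_shift} with $\omega_k-\omega^*$ gives
\[
(1+2\alpha_k)\big(\|\omega_k-\omega^*\|^2-\epsilon\big)\le\big(\|\omega_{k-1}-\omega^*\|^2-\epsilon\big)+2(\Gamma+R)\|e_k\| .
\]
Since $\prod_k(1+2\alpha_k)=\infty$, we obtain $\limsup_k\|\omega_k-\omega^*\|^2\le\epsilon$. Thus $\omega_k\to\omega^*$, and the predictions converge by \eqref{eq_err}.\hfill$\Box$

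\begin{remark}
Among bounds that do not depend on the dimension of the decisions, the order $1/k$ cannot be improved by a deterministic first-order method. This is so already for two-player zero-sum games with full information \cite{YoonRyu}. Algorithm~\ref{alg2} keeps the gradient step-sizes fixed but has a vanishing anchor weight, whereas Algorithm~\ref{alg1} has no vanishing parameter.
\end{remark}

\section{Nash-Cournot game over a network}\label{sec_cournot}

We revisit the market model of \cite[\S VI]{Pavel}. Firm $i$ chooses its deliveries $x_i$ in a box $\Omega_i$ containing $0$, and the $0$--$1$ matrix $A_i$ assigns them to $m$ markets with capacities $b\ge0$. Prices are $\bar P-\Xi Ax$, where $\Xi\succ0$ is diagonal, and
\[
J_i(x)=x_i^TQ_ix_i+c_i^Tx_i-(\bar P-\Xi Ax)^TA_ix_i .
\]
For symmetric $Q_i$, the pseudo-gradient is affine with matrix $Q=\operatorname{diag}(2Q_i+A_i^T\Xi A_i)+A^T\Xi A$.

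The analysis in \cite{Pavel} takes $Q_i\succ0$. Suppose only that $Q_i\succeq0$. If a firm with linear costs has two plants serving the same market, then $Q$ is singular and strong monotonicity fails. However, $Q\succeq0$ and the feasible set is a nonempty polytope, so Assumptions~\ref{as_convex} and \ref{as_mono} hold. By Theorem~\ref{thm_linear}(iii), Algorithm~\ref{alg1} converges linearly to a variational GNE. The same is true after adding pairwise zero-sum transfers $x_i^TC_{ij}x_j$ to $J_i$, with $C_{ji}=-C_{ij}^T$ for $j\ne i$, since these add a skew-symmetric matrix to $Q$. In the unconstrained game of Example~\ref{ex_fail}, Algorithm~\ref{alg1} likewise converges linearly.

\section{Conclusions}\label{sec_concl}

Monotonicity and Lipschitz continuity suffice for single-layer GNE seeking with fixed step-sizes under partial-decision information. It is enough for the agents to estimate increments along with decisions. The resulting method converges over directed and time-varying graphs, and it or its anchored variant matches the centralized orders in $k$ and $\kappa$. We have not optimized the dependence on $N$ and $D$, and the agents need upper bounds on $\ell$ and $D$ to set their step-sizes. Finding the best dependence on the network remains open.

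\appendix

{\bf Proof of Lemma~\ref{lem_zero}:}
The map $G$ is the sum of $F$, acting on $x$, a constant, and a skew-symmetric linear map. So it is continuous and monotone on $\Theta$, and the facts in Section~\ref{sec_prelim} apply. At a zero of $\fT$, the second components of \eqref{eq_G} force all $\lambda_i$ to equal some $\lambda^*$. The first components then give the first inclusion in \eqref{eq_kkt}. Summing the third components over $i$ gives the second, since $\bm1^TL=0$ and $N_{\R^m_+}(\lambda^*)$ is a convex cone.

Conversely, let $(x^*,\lambda^*)$ solve \eqref{eq_kkt}, and put $w=Ax^*-b\in N_{\R^m_+}(\lambda^*)$. The vectors $A_ix_i^*-b_i-w/N$ sum to zero, so they equal $\sum_jL_{ij}z_j$ for some $z_1,\dots,z_N$. With $\lambda_i=\lambda^*$ this gives a point of $\cZ$.\hfill$\Box$

\medskip
{\bf Proof of Lemma~\ref{lem_form}:}
Let $\hat G_{k-1}=\col(G_i(\by^i_{k-1}))$. Since normal cones are cones, the projection step implies
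\[
r_k:=G(\varpi_k)-\hat G_{k-1}+\bm\tau^{-1}\big(\varpi_{k-1}+\alpha_k\varpi_0-(1+\alpha_k)\varpi_k\big)\in\fT(\varpi_k).
\]
Multiplying by $\bm\tau^{1/2}$ gives \eqref{eq_form} with $e_k=\bm\tau^{1/2}(G(\varpi_k)-\hat G_{k-1})$.

Fix $j$ and one scalar coordinate $\chi_k$ of $\varpi_{j,k}$. Put $\dot\chi_0=0$, $\dot\chi_k=\chi_k-\chi_{k-1}$ and $\ddot\chi_k=\dot\chi_k-\dot\chi_{k-1}$. Let $Y_k\in\R^{N-1}$ list, for $i\ne j$, that coordinate of $\by^i_k$ minus $\chi_k+\dot\chi_k$. Let $U_k$ list that coordinate of $\bu^i_k$ minus $\dot\chi_k$. For $i=j$ both differences vanish. Row-stochasticity therefore gives
\[
U_{k+1}=W^{(j)}_kU_k-\ddot\chi_{k+1}\bm1,\qquad Y_{k+1}=W_k^{(j)}(Y_k+U_k)-2\ddot\chi_{k+1}\bm1 .
\]
Write $\Pi_{k,l}=W^{(j)}_{k-1}\cdots W^{(j)}_l$ and $\Pi_{k,k}=I$. By induction,
\[
U_k=\Pi_{k,0}U_0-\sum_{l=1}^k\ddot\chi_l\,\Pi_{k,l}\bm1,\qquad
Y_k=\Pi_{k,0}(Y_0+kU_0)-\sum_{l=1}^k(k-l+2)\,\ddot\chi_l\,\Pi_{k,l}\bm1 .
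\]
Let $\rho=1-1/H$, so that $\rho\ge2^{-1/D}$. By Assumption~\ref{as_graph}, a product of $t$ consecutive factors has row sums at most $2^{-\lfloor t/D\rfloor}\le2\rho^{t+1}$.

The chosen coordinate of $\by^i_{k-1}-\varpi_k$ equals $[Y_{k-1}]_i-\ddot\chi_k$. For $i=j$, and for the coordinates read directly in Remark~\ref{rem_reduced}, it equals $-\ddot\chi_k$. Put $\zeta_l=|\ddot\chi_l|$ for $l\ge1$, and $\zeta_0=\max\{\|Y_0\|_\infty,\|U_0\|_\infty\}$, with $\zeta_0=0$ for coordinates read directly. In every case the square of this coordinate is at most
\[
\Big(2\sum_{t=0}^k(t+1)\rho^t\zeta_{k-t}\Big)^2\le4\sum_{t\ge0}(t+1)^2\rho^t\cdot\sum_{t=0}^k\rho^t\zeta_{k-t}^2\le8H^3\sum_{t=0}^k\rho^t\zeta_{k-t}^2 .
\]
Summed over all coordinates, $\zeta_l^2$ is at most $\tau_{\max}\|a_l\|^2$ for $l\ge1$, and at most $\eta^2$ for $l=0$. By \eqref{eq_phi}, this proves the second bound in \eqref{eq_err}. The first follows from
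\[
\|e_k\|^2\le\tau_{\max}\sum_i\ell_i^2\|\by^i_{k-1}-\varpi_k\|^2\le128D^4\ell^2\tau_{\max}^2\phi_k\le\phi_k/64 .
\]
\hfill$\Box$

\medskip
{\bf Proof of Lemma~\ref{lem_diss}:}
Let $p=f_{k+1}-f_k$. By \eqref{eq_form}, $f_{k+1}=e_{k+1}-v_{k+1}$ and $p-e_{k+1}=-(a_{k+1}+e_k)$. Therefore
\[
\|f_k\|^2=\|f_{k+1}\|^2-2\ip{f_{k+1}}p+\|p\|^2=\|f_{k+1}\|^2+2\ip p{v_{k+1}}+\|a_{k+1}+e_k\|^2-\|e_{k+1}\|^2 .
\]
Now $\|a_{k+1}+e_k\|^2\ge\frac12\|a_{k+1}\|^2-\|e_k\|^2$ and $H(\phi_{k+1}-\phi_k)=\|a_{k+1}\|^2-\phi_k$. Hence
\[
V_{k+1}+2\ip p{v_{k+1}}-V_k\le-\tfrac14\|a_{k+1}\|^2-\tfrac14\phi_k+\|e_k\|^2+\|e_{k+1}\|^2\le-\big(\tfrac14-\tfrac1{32}\big)q_k^2,
\]
which implies \eqref{eq_diss}. Next, $V_{k+1}\le2\|v_{k+1}\|^2+(\frac1{32}+\frac H4)\phi_{k+1}$, which implies \eqref{eq_Vv}.

Finally, let $R=\dist(\omega_0,Z)$. By \eqref{eq_fejer} and $a_1=v_1$, we have $\|v_1\|\le2R+\|e_1\|\le2R+(\sqrt{\phi_0}+\|v_1\|)/8$. Thus $\|v_1\|\le3R+\sqrt{\phi_0}$. Then \eqref{eq_Vv} with $k=0$ gives $V_1\le27H(R^2+\phi_0)\le27H\Delta^2/\tau_{\min}$.\hfill$\Box$

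\medskip
{\bf Proof of Lemma~\ref{lem_epoch}:}
Write $\sigma=\sigma_j$, and let $I=\{s,\dots,s+T-1\}$ be any finite initial segment of $E_j$. By \eqref{eq_dec}, $\sum_Iq_k^2\le5\sigma^2$. Hence $\sum_Iq_k\le\sqrt5\sigma\sqrt T$ and $\sum_I\|e_k\|\le\sigma\sqrt T/3$.

For $\omega^*\in Z$, \eqref{eq_mono} and \eqref{eq_shift} give $\|\omega_k-\omega^*\|^2+\|g_k\|^2\le(\|\omega_{k-1}-\omega^*\|+\|e_k\|)^2$. By induction on $k\in I$,
\[
\Big(\|\omega_k-\omega^*\|^2+\sum_{l=s}^k\|g_l\|^2\Big)^{1/2}\le\|\omega_{s-1}-\omega^*\|+\sum_{l=s}^k\|e_l\| .
\]
On the other hand, $T\sigma^2/4\le\sum_IV_k\le\sum_I\|g_k\|^2+\frac54H\sigma^2$. Taking square roots,
\[
\tfrac12\sigma\sqrt T\le\dist(\omega_{s-1},Z)+\tfrac13\sigma\sqrt T+\sqrt{2H}\,\sigma .
\]
So $T$ is bounded and $E_j$ is finite. Taking $I=E_j$ proves the three bounds.\hfill$\Box$

\medskip
{\bf Proof of Lemma~\ref{lem_key}:}
We may assume that $V_1>0$ and, after a translation, that $0\in Z$. Define
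\[
R_0=\|\omega_0\|+\sqrt{2HV_1},\qquad R_{j+1}=R_j+B_j/3,\qquad\beta_j=B_j/R_j .
\]
By \eqref{eq_fejer} and Lemma~\ref{lem_epoch}, $\|\omega_k\|+\sqrt{2HV_1}\le R_j$ for $k=0$ and for all $k$ in epochs before $E_j$. Lemma~\ref{lem_epoch} then gives $\beta_j\le6$, so $R_{j+1}\le3R_j$. Thus $\|\omega_k\|\le3R_j$ up to the end of $E_j$. Also $\sigma_j\le2^{-j}R_j$.

Fix $\beta\in(0,1]$, and let $M=M(\beta)$ be the least integer with $2^M\ge10^6\nu^2\sqrt H\beta^{-3}$. Call $j$ {\em large} if $j\ge M$ and $\beta_j\ge\beta$. We show that there are at most $\nu M$ large indices.

{\it Step 1: a large epoch has many long chords.}
Let $j$ be large. We drop the subscript $j$ and write $E=\{s,\dots,s+T-1\}$. We have $T=B^2/\sigma^2\ge\beta^24^M\ge10^4H$. So $h=\lfloor\sqrt{T/H}/100\rfloor$ satisfies $h\ge\sqrt{T/H}/200$ and $T/h\ge100\sqrt{HT}$.

Consider the chords $\omega_{k+h}-\omega_k$ for $k=s,s+h,s+2h,\dots$ with $k+h\in E$. There are at least $T/h-1\ge0.99\,T/h$ of them. Call a chord {\em good} if
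\[
\sum_{t=k}^{k+h-1}q_t\le\frac{\sigma}{10\sqrt H}.
\]
Since $\sum_Eq_t\le\sqrt5\sigma\sqrt T$, at most $23\sqrt{HT}\le0.23\,T/h$ chords fail this test. So at least $T/(2h)$ are good.

For a good chord, $\|g_k\|\ge\sqrt{V_k}-\frac12\sqrt Hq_k\ge\sigma/2-\sigma/20$. For $k<l\le k+h$,
\[
\|v_l+g_k\|=\|v_l-v_k+e_k\|\le\sum_{t=k}^{l-1}\|a_{t+1}\|+\|e_k\|\le\sigma/5 .
\]
Summing over $l$, every good chord satisfies
\begin{equation}\label{eq_chord}
\|\omega_{k+h}-\omega_k\|\ge\frac{h\sigma}4\ge\frac{\beta R}{800\sqrt H}.
\end{equation}

{\it Step 2: later chords are almost orthogonal to these.}
Let $j'\ge j+M$ also be large, and write $R'=R_{j'}\ge R$ and $\sigma'=\sigma_{j'}$. Let $p=\omega_l$ with $l\in E_{j'}$. For $k\in E$ we have $\|\omega_k-p\|\le6R'$ and $\|g_l\|\le\sigma'$. So \eqref{eq_mono} gives
\[
\psi_k(p):=\ip{g_k}{\omega_k-p}+6\sigma'R'\ge0 .
\]
Recall that $g_k=e_k-v_k$ and $\sum_E\|e_k\|\le2R$. Also $-2\ip{v_k}{\omega_k-p}\le\|\omega_{k-1}-p\|^2-\|\omega_k-p\|^2$. Therefore
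\[
\sum_{k\in E}\ip{g_k}{\omega_k-p}\le12RR'+\tfrac12\ip{\omega_{s-1}-\omega_{s+T-1}}{\omega_{s-1}+\omega_{s+T-1}-2p}\le48RR' .
\]
If $p'$ is another iterate from $E_{j'}$, then
\[
|\ip{g_k}{p-p'}|=|\psi_k(p')-\psi_k(p)|\le\psi_k(p)+\psi_k(p').
\]
Summing over $k$, and using $\sum_E|\ip{e_k}{p-p'}|\le12RR'$, we obtain
\begin{equation}\label{eq_slab}
\sum_{k\in E}|\ip{v_k}{p-p'}|\le(108R+12T\sigma')R' .
\end{equation}

Now let $p-p'$ be a good chord of $E_{j'}$, with unit direction $\xi'$. By \eqref{eq_chord}, its length is at least $\beta R'/(800\sqrt H)$. The good chords of $E$ are sums of increments $v_k$ over disjoint subsets of $E$. There are at least $T/(2h)$ of them, each of length at least $h\sigma/4$. So the mean of $|\ip\xi{\xi'}|$ over their unit directions $\xi$ is at most
\[
\frac8{T\sigma}\sum_{k\in E}|\ip{v_k}{\xi'}|\le\frac{6400\sqrt H}\beta\Big(\frac{108R}{T\sigma}+\frac{12\sigma'}\sigma\Big)\le\frac{768000\sqrt H}{\beta^3\,2^M}<\frac1{\nu^2}.
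\]
Here we used \eqref{eq_slab}, $R/(T\sigma)=R\sigma/B^2\le2^{-M}\beta^{-2}$ and $\sigma'/\sigma\le2^{-M}$.

{\it Step 3: counting.}
Suppose that more than $\nu M$ indices are large. Then there are large indices $j_0<\dots<j_\nu$ with gaps at least $M$. We choose directions $\xi_\nu,\dots,\xi_0$ of good chords in these epochs, starting from the last, where any choice will do. Given $\xi_{l+1},\dots,\xi_\nu$, Step~2 shows that the mean of $\sum_{l'>l}|\ip\xi{\xi_{l'}}|$ over the good chords of $E_{j_l}$ is less than $1/\nu$. Choose $\xi_l$ for which this sum is less than $1/\nu$.

The Gram matrix of the $\nu+1$ unit vectors so obtained has off-diagonal entries smaller than $1/\nu$ in modulus. It is therefore strictly diagonally dominant and nonsingular, which is impossible in $\R^\nu$.

Including the indices $j<M$, we conclude that $\#\{j:\beta_j\ge\beta\}\le(\nu+1)M(\beta)$ for all $\beta\in(0,1]$. Since $M(\beta)=O(1+\log(1/\beta))$ and $\beta_j\le6$,
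\[
\Sigma:=\sum_j\beta_j=\int_0^6\#\{j:\beta_j\ge\beta\}\,d\beta<\infty .
\]
Finally, $R_j=R_0\prod_{l<j}(1+\beta_l/3)\le R_0\exp(\Sigma/3)$. Hence $\sum_jB_j\le R_0\Sigma\exp(\Sigma/3)<\infty$.\hfill$\Box$

\end{document}
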